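# Elliptic stable envelopes without an attractive line bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliptic stable envelopes were constructed by Aganagic and Okounkov for Nakajima varieties, and by Okounkov for varieties with an attractive line bundle. We show that a conical symplectic resolution need not have such a line bundle. We then construct stable envelopes under a weaker hypothesis, with coefficients in a vector bundle. The construction covers the convolution resolution of every affine Grassmannian slice that has a symplectic resolution, in all types. A line bundle suffices in types $A,D,E,G_2$. For minuscule slices of type $C$ we determine the least possible rank, and it is unbounded.

## 1. Introduction

Let $X$ be a smooth quasi-projective complex variety with an action of a torus $T$. Fix a subtorus $A\subset T$ and a chamber of attracting directions for $A$. As in [O], we assume that the union of the attracting manifolds is closed. This holds if $X$ is equivariantly projective over an affine variety.

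For a component $F$ of $X^A$, let $N_F^-$ be the repelling part of its normal bundle. Summing over the $A$-weights of $N_F^-$, put
$$D_F=\sum w^2 .$$
This is a quadratic form on $\operatorname{cochar}A$. Let $E$ be a complex elliptic curve and $E_A=\operatorname{cochar}A\otimes E$. The scheme $\mathrm{Ell}_T(F)$ is fibred in copies of $E_A$, which we call *orbits*. The Thom line bundle $\Theta(N_F^-)$ has degree $D_F$ on each orbit.

### Known results

The main theorem of Aganagic and Okounkov [AO] is that elliptic stable envelopes exist for Nakajima varieties. Their definition uses a polarization $T^{1/2}\in K_T(X)$.

The most general existence theorem I know is Okounkov's [O, Theorem 1]. He calls a line bundle on $\mathrm{Ell}_T(X)$ *attractive* if it has degree $D_F$ on the orbits in $\mathrm{Ell}_T(F)$, for every $F$. He proves that stable envelopes exist whenever such a line bundle does, and he asks which actions have one [O, §2.1]. A polarization gives the attractive line bundle $\Theta(T^{1/2})$. The partially polarized varieties of [IMZ] and the bow varieties of [BR] also fall under this theorem.

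For resolved affine Grassmannian slices, Danilenko [D] treats the cohomological stable envelopes. The elliptic ones were available where a polarization is known, notably in type $A$, where the slices are quiver varieties [MV].

### New results

A bundle on an abelian variety is *homogeneous* if it is an iterated extension of line bundles in $\mathrm{Pic}^0$.

**Definition.** A vector bundle $V$ of positive rank on $\mathrm{Ell}_T(X)$ is *attractive* if, for every $F$, the bundle
$$V_F=V|_{\mathrm{Ell}_T(F)}\otimes\Theta(-N_F^-)$$
is homogeneous on every orbit.

In rank one this is Okounkov's definition. Stable envelopes with coefficients in $V$ are defined in §2 by the two axioms of [AO].

**Theorem A.**

1. *Stable envelopes exist and are unique for every attractive vector bundle.*
2. *Suppose there are a line bundle $S$ on $\mathrm{Ell}_T(X)$, line bundles $L_j,M_j\in\mathrm{Pic}_T(X)$ and rational numbers $c_j$ such that, on all orbits in all $\mathrm{Ell}_T(F)$,*
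$$D_F=\deg S+\sum_j c_j\,u_{j,F}\,v_{j,F}. \tag{1}$$
*Here $u_{j,F},v_{j,F}$ are the $A$-weights of $L_j,M_j$ on $F$. Then $X$ has an attractive vector bundle.*

Okounkov's hypothesis is (1) with no correction terms. For symplectic resolutions, (1) follows from a non-equivariant topological condition.

**Theorem B.** *Let $X$ be a conical symplectic resolution. Suppose that $T$ contains the contracting torus, that $X^T$ is finite, and that $A$ preserves the symplectic form. If $c_2(X)$ is even on every map $S^4\to X$, then $X$ has an attractive vector bundle, and hence elliptic stable envelopes.*

Now let $G$ be a simple adjoint group. Let $\lambda_1,\dots,\lambda_l$ be fundamental coweights, $l\ge1$, and let $\mu\le\lambda=\sum\lambda_i$ be dominant. Let $X$ be the convolution variety over the slice to $\mathrm{Gr}^\mu$ in $\overline{\mathrm{Gr}^\lambda}$ (see §5). Assume that $X$ is smooth. By [KWWY, Theorem 2.9], this holds exactly when the slice has a symplectic resolution, and it always holds if all $\lambda_i$ are minuscule.

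Let $A$ be a maximal torus of the simply connected cover $\tilde G$, or a torus finitely covering it. Let $T=A\times\mathbb C^\times_\hbar$, where the second factor acts by loop rotation. Call $A$ *even* if every weight of $\tilde G$ is divisible by $2$ in $\operatorname{char}A$. This can be arranged by composing the action with the squaring map.

**Theorem C.** *Every such $X$ has an attractive vector bundle, and hence elliptic stable envelopes. In types $A,D,E,G_2$ there is an attractive line bundle. In types $B,C,F_4$, for even $A$, there is an attractive bundle of rank at most $4^{\lfloor (l-1)/2\rfloor}$.*

Higher rank cannot be avoided. Let $G$ have type $B_n$ or $C_n$, $n\ge2$, and let every $\lambda_i$ be the minuscule coweight, which is $(1,0,\dots,0)$ or $(\frac12,\dots,\frac12)$ respectively. Write $\mu=(\mu_1\ge\dots\ge\mu_n\ge0)$ and put
$$l'=\begin{cases} l&\text{in type $C$, if }\mu_{n-1}<l/2,\\ l-\mu_3-\dots-\mu_n&\text{in type $B$, if }\sum\mu_a<l,\\ 1&\text{otherwise.}\end{cases}$$

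**Theorem D.** *For any $A$, every attractive bundle has rank at least $4^{\lfloor(l'-1)/2\rfloor}$. This holds even for bundles defined only on one fibre $\hbar=h$ of $\mathrm{Ell}_T(X)$. For even $A$, an attractive line bundle exists if and only if $l'\le2$, and in type $C$ the bound is attained.*

For example, take $G=PSp_4$, $l=3$ and $\mu=(\frac12,\frac12)$. Then $X$ is a six-dimensional conical symplectic resolution with nine fixed points. It has no attractive line bundle and therefore no polarization, so the constructions of [AO], [O] and [IMZ] do not apply to it. It has elliptic stable envelopes of rank $4$, and none of smaller rank.

The proof of Theorem A(1) follows Okounkov's inductive scheme. The main new points are the construction of the bundles and the lower bound. Unlike [O], we work only over $\mathbb C$.

## 2. Conventions and the definition of stable envelopes

Write $E=\mathbb C/(\mathbb Z+\mathbb Z\tau)$. Let $\langle\,,\rangle$ be the real skew form on $\mathbb C$ with $\langle1,\tau\rangle=1$. We identify a quadratic form $D$ with the symmetric bilinear form satisfying $D(\sigma,\sigma)=D(\sigma)$. A line bundle on $E_A$ has *degree $D$* if its first Chern class is the invariant form
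$$\Omega_D(\sigma\otimes a,\sigma'\otimes b)=D(\sigma,\sigma')\langle a,b\rangle .$$
Thus $w^*\mathcal O([0])$ has degree $w^2$ for a character $w$. The Poincaré bundle $\mathcal P$ on $E\times E$ has degree $2uv$, where $u,v$ are the two coordinates.

Choose a splitting $T=A\times T'$. We use the following standard facts about equivariant elliptic cohomology; see [AO, §2], [O] and [G].

* **(E1)** The even part of the theory defines a homotopy functor $Y\mapsto \mathrm{Ell}_T(Y)$ from $T$-varieties to schemes finite over $E_T$. The points over $t\in E_T$ are the components of $Y^{T_t}$, where $T_t=\bigcap_{\chi(t)=0}\ker\chi$.
* **(E2)** If $A$ acts trivially on $F$, then $\mathrm{Ell}_T(F)=E_A\times\mathrm{Ell}_{T'}(F)$, and the odd part is pulled back from the second factor.
* **(E3)** A line bundle $L$ gives a Chern class map $c(L):\mathrm{Ell}_T(Y)\to E$. A class $P\in K_T(Y)$ gives a line bundle $\Theta(P)$. If $P|_F$ has $A$-character $\sum m_we^w$, then $\Theta(P)$ has degree $\deg_FP=\sum m_ww^2$ on the orbits.
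* **(E4)** A smooth closed invariant subvariety with normal bundle $N$ gives a long exact Gysin sequence of modules. The Gysin map followed by restriction to the subvariety is multiplication by the Euler section $\vartheta(N)$ of $\Theta(N)$.

Fix a lattice $\Pi\subset\mathrm{Pic}_T(X)$ containing an ample bundle $L$. Put
$$Z=\Pi\otimes E,\qquad B=E_{T'}\times Z .$$
Let $\mathcal U$ be the universal line bundle on $\mathrm{Ell}_T(X)\times Z$. It is the pullback of the Poincaré bundle by the Chern class maps.

Let $V$ be attractive. For an invariant open set $X'\subset X$, let $\mathcal H(X')$ be the direct image of $V\otimes\mathcal U$ from $\mathrm{Ell}_T(X')\times Z$ to $E_A\times B$. For an invariant open set $F^\circ\subset F$, let $W_{F^\circ}$ be the direct image of $V_F\otimes\mathcal U$ from $\mathrm{Ell}_T(F^\circ)\times Z$ to $E_A\times B$.

The components of $X^A$ carry the partial order generated by $F'\le F$ whenever $F'$ meets $\overline{\mathrm{Attr}\,F}$. If $F'<F$, the $A$-weights $\chi_F,\chi_{F'}$ of $L$ are different [O, §2.3]. Our closedness assumption implies that the union of the sets $\mathrm{Attr}\,F'$ over any lower set of components is closed.

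Let $\mathrm{Attr}^fF$ be the smallest closed set that contains $F$ and contains the attracting set of each of its $A$-fixed points.

**Definition.** A *stable envelope* over an open set $U\subset B$ is a collection of maps of $\mathcal O_{E_A\times U}$-modules $\mathrm{Stab}_F:W_F\to\mathcal H(X)$ such that:

* (support) the restriction of $\mathrm{Stab}_F$ to $X\setminus\mathrm{Attr}^fF$ is zero;
* (normalization) its restriction to $X\setminus\bigcup_{F'<F}\mathrm{Attr}\,F'$ is the Gysin map $\gamma_F$ of $\mathrm{Attr}\,F$.

For $V=\Theta(T^{1/2})$ these are the axioms $(\star)$ and $(\star\star)$ of [AO], up to the sign $(-1)^{\operatorname{rk}\operatorname{ind}}$. The precise meaning of Theorem A(1) is that there is a dense open $U\subset B$ such that a unique stable envelope exists over every open subset of $U$. In particular, stable envelopes are regular in the $A$-variables.

If $X$ is symplectic and $A$ preserves the form, then $D_F$ does not depend on the chamber. A single $V$ then serves for all chambers.

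## 3. Proof of Theorem A

**Lemma 1.** *Let $X'\subset X$ and $F^\circ\subset F$ be invariant open sets such that $\mathrm{Attr}\,F^\circ$ is a closed subset of $X'$. Then the sequence*
$$0\to W_{F^\circ}\to\mathcal H(X')\to\mathcal H(X'\setminus\mathrm{Attr}\,F^\circ)\to0$$
*is exact.*

*Proof.* This is the argument of Atiyah and Bott. The variety $\mathrm{Attr}\,F^\circ$ retracts onto $F^\circ$, where its normal bundle is $N_F^-$. All $A$-weights of $N_F^-$ are nonzero, so $\vartheta(N_F^-)$ does not vanish identically on any orbit. By (E2), it is a non-zero-divisor on both the even and the odd elliptic cohomology of $F^\circ$.

By (E4), the Gysin maps are therefore injective in all degrees, and the long exact sequence breaks into short ones. Tensoring with a vector bundle and taking a finite direct image preserve exactness. ∎

**Lemma 2.** *There is a dense open $U\subset B$ such that*
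$$\mathrm{Ext}^i_{E_A\times U'}(W_F,W_{F'^\circ})=0$$
*for all $i$, all open $U'\subset U$, all $F'<F$ and all invariant open $F'^\circ\subset F'$.*

*Proof.* Let $\Phi$ be the Fourier–Mukai transform along $E_A$. It is an equivalence from $D^b(E_A\times U')$ to $D^b(\mathrm{Pic}^0E_A\times U')$ by [M2], and it commutes with finite direct image in the second factor.

Put $Y_F=\mathrm{Ell}_{T'}(F)\times Z$ and $\mathcal G=V_F\otimes\mathcal U$. For $y\in Y_F$, the restriction $\mathcal G_y$ to $E_A\times\{y\}$ is homogeneous. The derived fibre of $\Phi(\mathcal G)$ at $(Q,y)$ is $R\Gamma(E_A,\mathcal G_y\otimes Q)$. It vanishes unless $Q^{-1}$ is a composition factor of $\mathcal G_y$.

Let $\Sigma_F\subset\mathrm{Pic}^0E_A\times B$ be the image of the support of $\Phi(\mathcal G)$. It is closed, has finite fibres over $B$, and contains the support of $\Phi(W_F)$. It also contains the support of every $\Phi(W_{F^\circ})$, because the bundle defining $W_{F^\circ}$ is a pullback of $\mathcal G$.

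Let $\Delta\subset B$ be the union, over all pairs $F'<F$, of the projections of $\Sigma_F\cap\Sigma_{F'}$. It is closed. Fix $t'\in E_{T'}$. As $\zeta\in E$ varies, the finite fibre of $\Sigma_F$ over $(t',L\otimes\zeta)$ is translated by $\pm\chi_F\otimes\zeta$, with a sign independent of $F$. Since $\chi_F\ne\chi_{F'}$, the fibres of $\Sigma_F$ and $\Sigma_{F'}$ are disjoint for all but finitely many $\zeta$. Hence $\Delta\neq B$.

Over $U=B\setminus\Delta$, the complexes $\Phi(W_F)$ and $\Phi(W_{F'^\circ})$ have disjoint supports. All Ext groups between them therefore vanish. ∎

*Proof of Theorem A(1).* Work over an open subset of $U$. List the components $\le F$ as $F_1,\dots,F_m=F$, compatibly with the order, and put
$$X_k=X\setminus\bigcup_{j\le k}\mathrm{Attr}\,F_j .$$
By Lemma 1, the map $\mathcal H(X)\to\mathcal H(X_{m-1})$ is surjective, and its kernel $K$ has a filtration with quotients $W_{F_k}$, $k<m$. Lemma 2 gives
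$$\mathrm{Hom}(W_F,K)=\mathrm{Ext}^1(W_F,K)=0 .$$
So $\gamma_F:W_F\to\mathcal H(X_{m-1})$ has exactly one lift $\mathrm{Stab}_F:W_F\to\mathcal H(X)$.

It remains to check the support axiom. Put $X^\circ=X\setminus\mathrm{Attr}^fF$. The definition of $\mathrm{Attr}^fF$ gives $X^\circ\cap\mathrm{Attr}\,F_k=\mathrm{Attr}(F_k\cap X^\circ)$. The set $X^\circ\cap X_{m-1}$ misses $\mathrm{Attr}\,F$, so $\mathrm{Stab}_F$ restricts to zero on it.

Thus the restriction of $\mathrm{Stab}_F$ to $X^\circ$ lands in the kernel of $\mathcal H(X^\circ)\to\mathcal H(X^\circ\cap X_{m-1})$. By Lemma 1, this kernel has a filtration with quotients $W_{F_k\cap X^\circ}$, $k<m$. By Lemma 2, the restriction is zero. ∎

For part (2) we use direct images of line bundles under isogenies. These are semi-homogeneous bundles in Mukai's sense [M1].

*Proof of Theorem A(2).* Replacing $L_j$ by a power, we may assume $c_j=2/k_j$ with $k_j$ a positive integer. Let
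$$\rho_k=[k]\times\mathrm{id}:E\times E\to E\times E,\qquad \mathcal P_k=\rho_{k*}\mathcal P .$$
Then $\mathcal P_k$ has rank $k^2$, and $\rho_k^*\mathcal P_k$ is a direct sum of translates of $\mathcal P$. Define
$$V=S\otimes\bigotimes_j\big(c(L_j),c(M_j)\big)^*\mathcal P_{k_j},\qquad \operatorname{rk}V=\prod_j k_j^2. \tag{2}$$

On an orbit in $\mathrm{Ell}_T(F)$, the map $(c(L_j),c(M_j))$ is a translate $f_j$ of the homomorphism $(u_{j,F},v_{j,F})$. Let $N$ be a common multiple of the $k_j$. Then $f_j\circ[N]=\rho_{k_j}\circ g_j$, where $g_j$ is a translate of $(\frac N{k_j}u_{j,F},\,Nv_{j,F})$. So $[N]^*f_j^*\mathcal P_{k_j}$ is a direct sum of line bundles of degree $N^2c_ju_{j,F}v_{j,F}$.

By (1), on this orbit $[N]^*V_F$ is a direct sum of line bundles in $\mathrm{Pic}^0$. Each summand has the form $[N]^*Q$ with $Q\in\mathrm{Pic}^0$, and $[N]_*[N]^*Q$ is a direct sum of torsion twists of $Q$. Finally, $V_F$ is a direct summand of $[N]_*[N]^*V_F$. By the Krull–Schmidt theorem it is a direct sum of line bundles in $\mathrm{Pic}^0$. ∎

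## 4. Proof of Theorem B

Take a generic cocharacter of $T$ close to the contracting direction. Its Białynicki-Birula decomposition paves $X$ by affine spaces. Hence $X$ is simply connected, and $H^*(X,\mathbb Z)$ is free, concentrated in even degrees, and spanned by classes of $T$-invariant subvarieties.

Put $K=K(\pi_2X,2)$. Whitehead's exact sequence [W] gives exactness of
$$\pi_4(X)\to H_4(X,\mathbb Z)\to H_4(K,\mathbb Z).$$
The group $H_4(K,\mathbb Z)$ is free and dual to $\mathrm{Sym}^2H^2(X,\mathbb Z)$. So the group $R\subset H_4(X,\mathbb Z)$ of spherical classes is the annihilator of all products of two classes of degree $2$. In particular, $R$ is a direct summand.

Since $c_1(X)=0$, we have $\mathrm{ch}_2(TX)=-c_2(X)$, which is even on $R$. There is therefore $y\in H^4(X,\mathbb Z)$ such that $\mathrm{ch}_2(TX)-2y$ vanishes on $R$. This difference is then a rational combination of products of classes of degree $2$.

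Write $y=\sum n_Y[Y]$ with each $Y$ invariant of codimension $2$. Put $P=\sum n_Y[\mathcal O_Y]\in K_T(X)$, so that $\mathrm{ch}_2P=y$.

Because the cohomology is even, $X$ is equivariantly formal. The kernel of $H^4_A(X,\mathbb Q)\to H^4(X,\mathbb Q)$ is thus $H^2_A(\mathrm{pt})\cdot H^2_A(X)$. Also, $H^2_A(X,\mathbb Q)$ is spanned by Chern classes of $T$-equivariant line bundles. We obtain
$$\mathrm{ch}_2^A(TX)=2\,\mathrm{ch}^A_2(P)+\sum_j c_j\,c_1^A(L_j)\,c_1^A(M_j),\qquad c_j\in\mathbb Q .$$
Restrict this identity to a point of $F$. The nonzero tangent weights come in opposite pairs, so the left side becomes $D_F$. The first term on the right becomes $\deg_FP$. This is (1) with $S=\Theta(P)$. ∎

## 5. Proof of Theorem C

### 5.1. The varieties

Let $\mathrm{Gr}=G((t))/G[[t]]$, and let $G_1[t^{-1}]$ be the kernel of evaluation at $t=\infty$. The variety $X$ consists of chains $L_0=t^0,L_1,\dots,L_l$ in $\mathrm{Gr}$ such that $(L_{i-1},L_i)$ has relative position $\le\lambda_i$ and $L_l\in G_1[t^{-1}]t^\mu$.

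Let $W$ be the Weyl group, and let $V(\lambda_i)$ be the irreducible representation of the dual group with highest weight $\lambda_i$. By [KWWY, Theorem 2.9], smoothness of $X$ is equivalent to all relative positions being exactly $\lambda_i$. It is also equivalent to the condition

$(*)$ if $\mu=\sum\nu_i$ with each $\nu_i$ a weight of $V(\lambda_i)$, then $\nu_i\in W\lambda_i$ for all $i$.

The $A$-fixed points are the sequences $p=(\delta_1,\dots,\delta_l)$ with $\delta_i\in W\lambda_i$ and $\sum\delta_i=\mu$. The corresponding chain is $L_i=t^{\sigma_i}$, where $\sigma_i=\delta_1+\dots+\delta_i$.

The $A$-weights of $T_{t^\delta}(G[[t]]t^\delta)$ are the roots $\alpha$, with multiplicities $\max(\alpha(\delta),0)$. The variety $X$ is the preimage, in the convolution of the orbits $\mathrm{Gr}^{\lambda_i}$, of a transversal to $\mathrm{Gr}^\mu$. So $\alpha$ occurs in $T_pX$ with multiplicity
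$$\sum_i\max(\alpha(\delta_i),0)-\max(\alpha(\mu),0)=\tfrac12\Big(\sum_i|\alpha(\delta_i)|-|\alpha(\mu)|\Big).$$
Consequently
$$D_p=\tfrac12\sum_i\sum_{\alpha>0}|\alpha(\delta_i)|\,\alpha^2+\text{const}, \tag{3}$$
where "const" denotes a rational quadratic form independent of $p$.

We use two families of equivariant bundles.

**(a)** Normalize the invariant form so that short coroots have square length $2$. On each component of $\mathrm{Gr}$, the ample generator of the Picard group has $A$-weight $\pm(\nu,\cdot)+\text{const}$ at $t^\nu$. Taking the ratio of its pullbacks by $L_i$ and $L_{i-1}$, and twisting by a character, gives a line bundle with weight
$$y_i=(\delta_i,\cdot)$$
at $p$; compare [D]. The sum $\sum y_i$ does not depend on $p$.

**(b)** Let $R$ be a representation of $\tilde G$ and $f:\mathbb Q\to\mathbb Z$ any function. Then there is a class in $K_T(X)$ whose $A$-character at $p$ is $\sum_\nu f(\nu(\delta_i))e^\nu$, summed over the weights of $R$.

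To see this, put $\kappa=\lambda_1+\dots+\lambda_{i-1}$. All pairs $(L_{i-1},L_i)$ lie in the $\tilde G((t))\rtimes\mathbb C^\times$-orbit of $(t^\kappa,t^{\kappa+\lambda_i})$. The stabilizer of this pair has the quotient $M\rtimes\mathbb C^\times$, where $M$ is the centralizer of $\lambda_i$ in $\tilde G$ and $\mathbb C^\times$ acts through $\kappa$. Each eigenspace of $\lambda_i$ in $R$ is an $M$-module. It extends to $M\rtimes\mathbb C^\times$ once the $\kappa$-grading on each irreducible summand is shifted to be integral. Pull the associated bundles back to $X$ and take the integer combination prescribed by $f$.

### 5.2. Computing $D$

Consider functions from $X^A$ to rational quadratic forms. Write $\equiv$ for equality modulo constant functions and functions $p\mapsto\deg_pP$ with $P\in K_T(X)$. If $u,v$ are weights of line bundles, then $u^2\equiv0$ and $2uv=(u+v)^2-u^2-v^2\equiv0$. Also $2D=\deg TX\equiv0$.

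If $D\equiv0$, there is an attractive line bundle. Indeed, suppose $D-\deg P$ is constant. Evaluating at one fixed point shows that this constant is an integer combination of squares of characters. We can absorb it into $P$, and then $\Theta(P)$ is attractive.

Apply (b) to the adjoint representation, with $f(k)=\binom k2$ for positive integers $k$ and $f=0$ otherwise. Together with (3), this gives
$$D\equiv\sum_i\Psi(\delta_i),\qquad \Psi(\delta)=\tfrac12\sum_{\alpha>0}\alpha(\delta)^2\,\alpha^2 .$$

Put $y=(\delta,\cdot)$. In the classical types use the standard coordinates $x_a$, traceless for $\mathfrak{sl}_n$, and put $s(\delta)=\sum_ax_a(\delta)^2x_a^2$. Up to terms depending only on $W\delta$, the form $\Psi(\delta)$ is as follows.

| Type | $\Psi(\delta)$ |
|---|---|
| $A_{n-1}$ | $\frac n2s+y^2$ |
| $B_n$ | $(n-\frac72)s+2y^2$ |
| $C_n$ | $(n+4)s+\frac12y^2$ |
| $D_n$ | $(n-4)s+2y^2$ |
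| exceptional | $\frac{h^\vee+6}{6}\,y^2$ |

To check the classical rows, write $d_a=x_a(\delta)$. The roots $x_a\pm x_b$ together contribute
$$(n-4)s+|d|^2|x|^2+2(d\cdot x)^2 .$$
The roots $x_a$ contribute $s/2$, and the roots $2x_a$ contribute $8s$. In type $A$, the roots $x_a-x_b$ contribute $\frac n2s+\frac12|d|^2|x|^2+(d\cdot x)^2$. Finally, $y=2\,d\cdot x$ in type $C$ and $y=d\cdot x$ otherwise.

An exceptional Weyl group has only one invariant quartic up to scale, so $\sum_\alpha\alpha(x)^4=c\,(x,x)^2$. Evaluate at the coroot of the highest root. Two roots take the values $\pm2$ there, and $4h^\vee-8$ roots take the values $\pm1$, where $h^\vee$ is the dual Coxeter number. Hence $c=h^\vee+6$. Polarizing the identity gives the last row.

We now go through the types.

**Type $A$.** Let $\lambda_i$ be the $m$-th fundamental coweight and $d_a=x_a(\delta_i)$. Then $d_a+m/n\in\{0,1\}$, so
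$$\tfrac n2d_a^2=\tfrac n2d_a-m(d_a+m/n)+\text{const}.$$
The first term has constant sum over $i$. The second is integer-valued and is removed by (b). So $D\equiv0$.

**Types $C$ and $D$.** Here, and also in type $B$, we have $s(\delta_i)\equiv0$. If $\lambda_i$ has integer coordinates, this follows from (b) for the standard representation. Otherwise all its coordinates are $\pm\frac12$, and $s(\delta_i)$ is constant. So $D\equiv0$ in type $D$, and $D\equiv\frac12\sum y_i^2$ in type $C$.

**Exceptional types.** The coefficient of $y^2$ is $3,4,6$ for $E_6,E_7,E_8$, so $D\equiv0$. For $G_2$ it is $5/3$, so $3D\equiv0$; since $2D\equiv0$, we get $D\equiv0$. For $F_4$ it is $5/2$, so $D\equiv\frac12\sum y_i^2$.

**Type $B$.** Here $D\equiv\frac12\sum s(\delta_i)$. Write $\lambda_i=\varpi_{m_i}$, where $\varpi_m=e_1+\dots+e_m$, and put $m=\max m_i$. Let $r_j\ge0$ be the sum of the first $j$ coordinates of $\lambda-\mu$. The number $r_n$ is even.

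If $r_n=0$, all coordinates of all $\delta_i$ are $0$ or $1$. Then $\sum s(\delta_i)=\sum\mu_ax_a^2$ is constant, and $D\equiv0$.

Suppose $r_n\ge2$. Then $r_j\ge2$ for all $j\ge m$. We claim that $r_{m-1}=0$. If not, then $m\ge2$ and $\mu\le\lambda-\varpi_m+\varpi_{m-2}$. So $\mu$ is a weight of the tensor product $\bigotimes V(\lambda_i)$ with one factor $V(\varpi_m)$ replaced by $V(\varpi_{m-2})$. The weights of $V(\varpi_{m-2})$ are non-extremal weights of $V(\varpi_m)$, contradicting $(*)$.

Since $r_{m-1}=0$, the sum of the first $m-1$ coordinates of each $\delta_i$ is as large as possible. If $m_i<m$, then $\delta_i$ is a $0/1$ vector supported on those coordinates. If $m_i=m$, then $\delta_i=\varpi_{m-1}\pm e_a$ with $a\ge m$. For the latter indices put $z_i=y_i-(x_1+\dots+x_{m-1})$. Then $\sum z_i$ is constant, and $\sum s(\delta_i)=\sum z_i^2+\text{const}$.

### 5.3. The rank bound

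In every type we have shown that either $D\equiv0$ or
$$D\equiv\tfrac12(z_1^2+\dots+z_k^2),\qquad k\le l .$$
Here the $z_i$ are weights of line bundles, take values in the weight lattice of $\tilde G$, and have constant sum. Characters are weights of trivial line bundles, so constants are also allowed as correction terms in (1). Theorem A(2) therefore gives an attractive bundle.

Now let $A$ be even. We have $D\equiv-e_2(z_1,\dots,z_k)$, where $e_2$ is the second elementary symmetric function. Write $\sum z_i=2\chi$ with $\chi$ a character of $A$. With $z=z_1+\dots+z_{k-1}$,
$$e_2(z_1,\dots,z_k)=e_2(z_1,\dots,z_{k-1})+z(2\chi-z)\equiv e_2(z_1,\dots,z_{k-1}).$$
Dropping one variable if necessary, we may thus assume that the number of variables is odd. With $z'=z_3+\dots+z_k$, we have the identity
$$e_2(z_1,\dots,z_k)=(z_1+z')(z_2+z')-z'^2+e_2(z_3,\dots,z_k).$$
Iterating it, and using $-uv\equiv uv$, gives
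$$D=\deg P+\sum_{j=1}^gu_jv_j+\text{const},\qquad g\le\lfloor(l-1)/2\rfloor,$$
where $u_j,v_j$ are sums of the $z_i$.

At a fixed point, $u_j$ and $v_j$ are divisible by $2$. The constant is therefore an integer combination of squares of characters, and we absorb it into $P$. Formula (2), with all $k_j=2$, gives an attractive bundle of rank $4^g$. ∎

## 6. Proof of Theorem D

The lower bound comes from holonomy operators that are forced to anticommute. The next lemma is a form of the Matsushima–Morimoto description of homogeneous bundles.

**Lemma 3.** *Let $H$ be a homogeneous bundle and $\mathcal L$ a line bundle on an abelian variety. Let $\Omega$ be the invariant form representing $c_1(\mathcal L)$. Then $H\otimes\mathcal L$ has a connection with curvature $-2\pi i\,\Omega\cdot\mathrm{id}$ that depends only on the holomorphic bundle $H\otimes\mathcal L$. These connections are compatible with restriction to translates of abelian subvarieties.*

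*Proof.* Let $N$ be a constant $(0,1)$-form with values in strictly upper triangular matrices, with $N\wedge N=0$. Let $U_N$ be the trivial smooth bundle with holomorphic structure $\bar\partial+N$. It has the flat connection $d+N$.

For nontrivial $Q\in\mathrm{Pic}^0$, the bundle $Q\otimes U_N$ has no cohomology. The Dolbeault cohomology of $U_N$ is computed by constant forms. Both statements are classical in rank one, and follow in general by induction on the rank.

Applied to extension classes, these statements show by induction that
$$H\otimes\mathcal L\cong\bigoplus_j\mathcal L_j\otimes U_{N_j},\qquad c_1(\mathcal L_j)=c_1(\mathcal L).$$
Give $\mathcal L_j$ its Chern connection with invariant curvature, and give $U_{N_j}$ the connection $d+N_j$. The curvature is as stated.

An isomorphism between two such decompositions has components in spaces $H^0(Q\otimes U_N)$. By the statements above, each component is either zero or a constant section killed by $N$. It is therefore horizontal, so the connection does not depend on the decomposition. Restriction to a translate of an abelian subvariety gives a decomposition of the same kind. ∎

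### Step 1. A family of fixed points

We may assume $l'\ge2$. Choose orthogonal long roots $\beta_1,\beta_2$ and fix part of the data $(\delta_i)$ as follows.

* In type $C$, take $\beta_1=2x_{n-1}$ and $\beta_2=2x_n$. Fix the first $n-2$ coordinates of all the $\delta_i$, with the sums prescribed by $\mu$.
* In type $B$, take $\beta_1=x_1+x_2$ and $\beta_2=x_1-x_2$. Fix the last $l-l'$ steps $\delta_i$ to be the vectors $e_a$, $a\ge3$, each taken $\mu_a$ times. Let the first $l'$ steps lie in $\{\pm e_1,\pm e_2\}$.

The remaining data are the signs $\varepsilon_i=\beta_1(\delta_i)$ and $\varepsilon'_i=\beta_2(\delta_i)$ for $i\le l'$. We obtain fixed points $p(\varepsilon,\varepsilon')$ indexed by $I_1\times I_2$, where
$$I_k=\Big\{\varepsilon\in\{\pm1\}^{l'}:\ \sum\varepsilon_i=\beta_k(\mu)\Big\}.$$
We have $0\le\beta_k(\mu)<l'$ and $\beta_k(\mu)\equiv l'\pmod 2$. So $I_k$ is nonempty, and both signs occur in each of its elements.

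For minuscule coweights, $|\alpha(\delta)|=\alpha(\delta)^2$. So (3) and the table give the exact formula
$$D_p=\tfrac b2\sum y_i^2+\text{const},$$
with $b=1$ in type $C$ and $b=2n-3$ in type $B$. In both cases $b$ is odd. Since $\beta_k$ is long, $y_i(\beta_k^\vee)=\beta_k(\delta_i)$. Therefore
$$D_{p(\varepsilon,\varepsilon')}(\beta_1^\vee,\beta_2^\vee)=\tfrac b2\,\varepsilon\cdot\varepsilon'+\text{const}. \tag{4}$$

### Step 2. Gluing

Fix $h\in E$, and let $\mathrm{Ell}_h$ be the fibre of $\mathrm{Ell}_T(X)$ over $\hbar=h$. Each fixed point $p$ gives a map $f_p:E_A\to\mathrm{Ell}_h$.

Suppose $\varepsilon_j=-\varepsilon_{j+1}$. Let $\tilde\varepsilon$ be obtained by exchanging these two entries, and put $a=\varepsilon_1+\dots+\varepsilon_{j-1}$. At $p=p(\varepsilon,\varepsilon')$ we have $\beta_1(\sigma_{j-1})=\beta_1(\sigma_{j+1})=a$. So conjugating the root $SL_2$ of $\beta_1$ by $t^{\sigma_{j-1}}$ or by $t^{\sigma_{j+1}}$ gives the same subgroup, and this subgroup fixes $L_{j-1}$ and $L_{j+1}$.

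Moving only $L_j$ by this subgroup gives a $T$-invariant $\mathbb P^1\subset X$ joining $p$ to $q=p(\tilde\varepsilon,\varepsilon')$. Its weight is $\pm(\beta_1+a\hbar)$. By (E1),
$$f_p=f_q\quad\text{on the reduced divisor }\{\beta_1+ah=0\}\subset E_A. \tag{5}$$
The integer $a$ does not depend on $\varepsilon'$. The same statements hold with the roles of $(\beta_1,\varepsilon)$ and $(\beta_2,\varepsilon')$ exchanged.

Form a space $\Gamma_1$ from copies $\mathbb C_\varepsilon$ of $\mathbb C$, one for each $\varepsilon\in I_1$. For each pair $\varepsilon,\tilde\varepsilon$ as above, identify $\xi\in\mathbb C_\varepsilon$ with $\xi\in\mathbb C_{\tilde\varepsilon}$ whenever $\xi+ah=0$ in $E$. Define $\Gamma_2$ from $I_2$ in the same way. Both spaces are connected.

By (5), the maps
$$\mathbb C_\varepsilon\times\mathbb C_{\varepsilon'}\ni(\xi_1,\xi_2)\longmapsto f_{p(\varepsilon,\varepsilon')}\big(\tfrac12\xi_1\beta_1^\vee+\tfrac12\xi_2\beta_2^\vee\big)$$
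glue to a continuous map $\Gamma_1\times\Gamma_2\to\mathrm{Ell}_h$. Here we use the projection $\operatorname{Lie}A\to E_A$.

### Step 3. Holonomy

Let $V$ be an attractive bundle of rank $r$ on $\mathrm{Ell}_h$. By Lemma 3, each $f_p^*V$ has a connection with curvature $-2\pi i\,\Omega_{D_p}\cdot\mathrm{id}$. The components of the divisor in (5) are translates of an abelian subvariety, so the connections for $p$ and $q$ agree along it. Hence the connections on the pieces of $\Gamma_1\times\Gamma_2$ agree where the pieces meet.

Choose base points $o_k\in\Gamma_k$. For $1\le j<l'$, choose $\varepsilon\in I_1$ with $(\varepsilon_j,\varepsilon_{j+1})=(1,-1)$, and a gluing point $\xi$ of $\mathbb C_\varepsilon$ and $\mathbb C_{\tilde\varepsilon}$. For $\eta\in\{1,\tau\}$, define a loop $\gamma_{j,\eta}$ in $\Gamma_1$ in four parts:

1. follow a path from $o_1$ to $\xi$;
2. go from $\xi$ to $\xi+\eta$ in $\mathbb C_\varepsilon$;
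3. return from $\xi+\eta$ to $\xi$ in $\mathbb C_{\tilde\varepsilon}$;
4. retrace the first path.

Define loops $\gamma'_{k,\eta'}$ in $\Gamma_2$ in the same way. Let $g_{j,\eta}$ and $g'_{k,\eta'}$ in $GL_r(\mathbb C)$ be the holonomies along $\gamma_{j,\eta}\times o_2$ and $o_1\times\gamma'_{k,\eta'}$.

Subdivide the torus $\gamma_{j,\eta}\times\gamma'_{k,\eta'}$ into rectangles, each lying in one piece. The curvature is scalar, so the commutator of $g_{j,\eta}$ and $g'_{k,\eta'}$ is $\exp(\pm2\pi i\int\Omega)$, where $\Omega$ equals $\Omega_{D_p}$ on the piece belonging to $p$. In this integral the retraced paths cancel, and so does the constant in (4). What remains is
$$\int\Omega=\tfrac14\cdot\tfrac b2\,(\varepsilon-\tilde\varepsilon)\cdot(\varepsilon'-\tilde\varepsilon')\,\langle\eta,\eta'\rangle=\tfrac b2\,C_{jk}\,\langle\eta,\eta'\rangle,$$
where $C$ is the Cartan matrix of $A_{l'-1}$. Since $b$ is odd,
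$$g'_{k,\eta'}\;g_{j,\eta}\;(g'_{k,\eta'})^{-1}=(-1)^{C_{jk}\langle\eta,\eta'\rangle}\,g_{j,\eta}. \tag{6}$$

### Step 4. Counting

Put $d=\lfloor(l'-1)/2\rfloor$. Modulo $2$, the matrix $C$ has rank $2d$, so $C\otimes\langle\,,\rangle$ has rank $4d$.

By (6), products of the $g_{j,\eta}$ are simultaneous eigenvectors for conjugation by the $g'_{k,\eta'}$, and they realize $2^{4d}$ different systems of eigenvalues. Eigenvectors with different systems of eigenvalues are linearly independent in the space of $r\times r$ matrices. Thus $r^2\ge2^{4d}$, that is, $r\ge4^d$.

It remains to prove the existence assertions for even $A$.

* If $l'=1$ in type $B$, then $r_n=0$ in §5.2, so $D\equiv0$.
* If $l'=1$ in type $C$, then $y_i=x_1+\dots+x_{n-1}\pm x_n$. So $\sum y_i^2$ is constant and $D\equiv0$.
* If $l'=2$ in type $B$, then $l'=\mu_1+\mu_2+(l-\sum\mu_a)$ forces $\mu=0$ and $l=2$. Theorem C gives a line bundle.
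* In type $C$ with $l'=l$, Theorem C attains the bound. ∎

## 7. Limits of the results

The parity condition of Theorem B resembles Witten's $SU(2)$ anomaly and the anomaly condition of [BDFRT]. For symplectic varieties that are not conical resolutions, its failure can obstruct attractive bundles of every rank.

Let $H=Sp_2\times Sp_2\subset Sp_4$ act on $\mathbb C^2$ through its first factor. Let $X$ be the Hamiltonian reduction of $T^*Sp_4\times\mathbb C^2$ by $H$. It is a smooth affine symplectic variety, homotopy equivalent to $S^4$, with odd $c_2$.

The maximal torus $A=T\subset Sp_4$ has two fixed points $p,q$. They satisfy $D_p-D_q=x_1^2-x_2^2=uv$, where $u=x_1+x_2$ and $v=x_1-x_2$. The root $SL_2$ subgroups for $u$ and for $v$ each move $p$ to $q$. By (E1), $f_p=f_q$ on $\{u=0\}\cup\{v=0\}$.

Suppose $V$ were attractive. Then $f_p^*V$ and $f_q^*V$ would have the same holonomy around the boundary of the rectangle $u\in[0,1]$, $v\in[0,\tau]$ in $\operatorname{Lie}A$. But $\Omega_{uv}$ has integral $\frac12$ over this rectangle, so the two holonomies differ by $-1$. This is a contradiction.

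I do not know whether the parity condition holds for every conical symplectic resolution. The monodromy theorem of [AO] is not addressed here.
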